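\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Rigidity at one point]{Recognizing bounded symmetric domains and products from the Kobayashi metric at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32F45, 32M15, 32F17, 53C24}
\keywords{bounded symmetric domain, Kobayashi indicatrix, complex geodesic, convex domain, splitting theorem}

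\begin{document}

\begin{abstract}
We show that a bounded symmetric domain $\Omega$ without ball factors of dimension at least two is determined by a single tangent space: a taut complex manifold whose Kobayashi and Carath\'eodory indicatrices at one point both equal $\Omega$ is biholomorphic to $\Omega$. The statement fails for every other bounded symmetric domain. We also show that a hyperbolic convex domain is a Cartesian product as soon as its Kobayashi indicatrix at one point is a product. Finally, a hyperbolic convex domain is symmetric if and only if its indicatrices are symmetric on some open set. No regularity of the boundary or of the metric is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Every complex manifold $M$ carries the Kobayashi pseudometric $k_M$ and the Carath\'eodory pseudometric $\gamma_M$, and a basic problem is to decide how much of the complex structure they remember. The smallest piece of information they provide is the {\it indicatrix} at a single point $o$,
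$$
I_M(o)=\{v\in T_oM : k_M(o;v)<1\},
$$
considered up to complex linear equivalence. If $\Omega$ is a bounded symmetric domain in its Harish-Chandra realization, then every indicatrix of $\Omega$ is a copy of $\Omega$. In this paper we prove that one such indicatrix is usually enough to recover the manifold.

Most rigidity theorems for the Kobayashi metric start from a map. Gaussier--Seshadri \cite{GS13} and Antonakoudis \cite{A17} proved that isometric embeddings between strongly convex domains, and more generally between complete disc-rigid domains, are holomorphic or anti-holomorphic. Kim--Seo \cite{KS22} obtained this conclusion for $C^1$ isometric embeddings $\Omega\to\Omega'$ of bounded symmetric domains, with $\Omega$ irreducible and $\rank\Omega\geq\rank\Omega'$, and they showed that $C^1$ isometries of a reducible $\Omega$ respect its factors. Lemmens--Walsh \cite{LW25} removed the smoothness assumption. In \cite{KS22, LW25} both domains are known in advance to be symmetric, and the metrics are compared at all points. The theorems of Vigu\'e \cite{V84}, Graham \cite{G89} and Belkhchicha \cite{B94} compare the metrics at one point only, but they need a holomorphic map to be given.

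Much less is known when there is no map. Under a completeness assumption, Stanton characterized the polydisc by its two indicatrices at one point \cite{S80}. For the ball she required in addition that one of the two metrics be a smooth Hermitian metric on the whole manifold \cite{S83}; see also \cite{W77}, and \cite{GZ22, DWW24} for recent related work. Some such requirement is necessary, since by Lempert \cite{L88} and Bland--Duchamp \cite{BD91} the indicatrix is only a part of the moduli of a pointed strongly convex domain. To our knowledge, no characterization by the indicatrix at one point was known for any irreducible domain of dimension greater than one. Our first theorem gives one for all of them except the balls. Manifolds are always connected.

\begin{theorem}\label{main}
Let $\Omega\subset V$ be a bounded symmetric domain in its Harish-Chandra realization, no irreducible factor of which is a ball $\B^n$ with $n\geq2$. Let $M$ be a taut complex manifold and let $o\in M$. Suppose that there is a complex linear isomorphism $A\colon V\to T_oM$ such that
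$$
k_M(o;Av)=\gamma_M(o;Av)=k_\Omega(0;v)\quad\text{for all } v\in V.
$$
Then there is a biholomorphism $\Phi\colon\Omega\to M$ with $\Phi(0)=o$ and $d\Phi_0=A$.
\end{theorem}

Nothing is assumed about the metrics away from $o$, and $M$ is not assumed to have automorphisms. The theorem may be regarded as a noncompact counterpart of Mok's recognition of compact Hermitian symmetric spaces from the variety of minimal rational tangents at a general point \cite{M08}.

A convex domain in $\C^n$ is called {\it hyperbolic} if it contains no complex affine line. Such a domain is taut and satisfies $k=\gamma$ by Lempert's theorem, so that Theorem \ref{main} becomes a statement about the Kobayashi metric alone. For these domains we also have a de Rham theorem at one point, with arbitrary factors.

\begin{theorem}\label{split}
Let $D\subset\C^n$ be a hyperbolic convex domain and let $o\in D$. Suppose that $I_D(o)=I_1\times I_2$ with respect to a decomposition $\C^n=E_1\oplus E_2$ into nonzero real subspaces. Then $E_1$ and $E_2$ are complex subspaces, and $D=D_1\times D_2$ for convex domains $D_j\subset E_j$.
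\end{theorem}

This contains Suffridge's theorem \cite{S70} that a convex realization of the polydisc is affinely a product. Combining the two theorems with the rigidity of convex realizations due to Mok--Tsai \cite{MT92}, we obtain the following.

\begin{corollary}\label{affine}
Let $D$ be a hyperbolic convex domain whose indicatrix at one point is linearly equivalent to $\Omega=\Omega_1\times\cdots\times\Omega_s$, where the $\Omega_j$ are irreducible bounded symmetric domains. Then $D$ is affinely equivalent to a product $D_1\times\cdots\times D_s$, in which $D_j$ is biholomorphic to $\Omega_j$ whenever $\Omega_j$ is not a ball of dimension at least two. If $D$ is bounded and every $\Omega_j$ has rank at least two, then $D$ is affinely equivalent to $\Omega$.
\end{corollary}

If the indicatrices are known on an open set, the balls are no longer exceptional. This gives a characterization of all bounded symmetric domains among convex domains.

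\begin{theorem}\label{open}
A hyperbolic convex domain $D$ is biholomorphic to a bounded symmetric domain if and only if $I_D(x)$ is a bounded symmetric domain for every $x$ in some nonempty open subset of $D$.
\end{theorem}

The list of domains in Theorem \ref{main} cannot be enlarged.

\begin{theorem}\label{sharp}
If a bounded symmetric domain $\Omega$ has a factor $\B^n$ with $n\geq2$, then there is a bounded convex domain which has indicatrix $\Omega$ at one point and is not biholomorphic to $\Omega$.
\end{theorem}

As in \cite{L88, BD91}, we study the Taylor coefficients of the complex geodesics through $o$ as functions of the direction. Lempert's regularity theory is not available in higher rank. Instead we use the Schwarz lemma to derive an inequality for these coefficients, and we show that on the Shilov boundary of $\Omega$ the inequality has only polynomial solutions. The geodesics therefore fit together into a holomorphic map. Theorem \ref{split} comes from a similar inequality for the dual extremal problem.

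We remark that $A$ must be complex linear in Theorem \ref{main}. Let $\Omega^I_{2,2}$ be the unit ball of $2\times2$ matrices, and let $J$ be the real linear map which conjugates the second row. Then $J(\Omega^I_{2,2})$ is convex and balanced, so it is its own indicatrix at $0$, and $J$ is an isometry between the two tangent spaces at $0$. The set $J(U(2))$ of extreme points is tangent at the identity to the complex line of skew-symmetric matrices, whereas $U(2)$ is totally real. Hence the two domains are not linearly equivalent, and by Cartan's theorem they are not biholomorphic. Thus the holomorphicity theorem of \cite{KS22} has no analogue at a single point.

\section{Preliminaries}

\subsection{Bounded symmetric domains}
We use the Jordan triple description of bounded symmetric domains. The facts in this subsection are standard; see \cite{L77, FK94, C21}.

The Harish-Chandra realization $\Omega$ is the open unit ball of a norm $\|\cdot\|=k_\Omega(0;\cdot)$ on a complex vector space $V$. This space carries a triple product $\{x,y,z\}=L(x,y)z$, which is symmetric and linear in $x,z$ and antilinear in $y$. We normalize it so that $\{x,y,z\}=xy^*z+zy^*x$ for matrices.

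A {\it tripotent} is an element $c$ with $\{c,c,c\}=2c$. The eigenspaces $V_j(c)$ of $L(c,c)$, $j=0,1,2$, give the Peirce decomposition of $V$, and
\begin{equation}\label{peirce}
\begin{gathered}
\{V_i(c),V_j(c),V_l(c)\}\subset V_{i-j+l}(c),\\
\{V_2(c),V_0(c),V\}=\{V_0(c),V_2(c),V\}=0.
\end{gathered}
\end{equation}
A nonzero tripotent is {\it minimal} if $V_2(c)=\C c$. A {\it frame} is a maximal family $c_1,\dots,c_r$ of minimal tripotents with $c_i\in V_0(c_j)$ for $i\neq j$. The number $r$ is the rank of $\Omega$.

Let $K$ be the identity component of the group of linear automorphisms of $\Omega$. There is a $K$-invariant Hermitian inner product $\ip{\cdot}{\cdot}$ for which $L(x,y)^*=L(y,x)$ and minimal tripotents have length one. For a minimal tripotent $c$, the functional $\ell_c=\ip{\cdot}{c}$ has norm one on $(V,\|\cdot\|)$.

By the polydisc theorem, every $z\in V$ can be written as $\sum\lambda_jc_j$ for some frame, and then $\|z\|=\max|\lambda_j|$. The {\it Shilov boundary} $S$ is the union over all frames of the tori $\{\sum\lambda_jc_j:|\lambda_j|=1\}$. It is a single $K$-orbit, and it is the set of extreme points of $\overline\Omega$. The maximum principle on polydiscs shows that
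\begin{equation}\label{maxprinciple}
\sup_\Omega u\leq\sup_S u
\end{equation}
for every plurisubharmonic function $u$ on a neighborhood of $\overline\Omega$.

Let $e\in S$. Then $e$ is a tripotent with $V_0(e)=0$, and
\begin{equation}\label{tangent}
T_eS+iT_eS=V,\qquad T_eS\cap iT_eS=V_1(e).
\end{equation}
The space $V_2(e)=V_1(e)^\perp$ is spanned by the members of the frames whose sum is $e$.

Now suppose that $\Omega$ is irreducible, and let $c_1,\dots,c_r$ be a frame with sum $e$. We need the following facts.
\begin{enumerate}[(J1)]
\item $V_1(e)$ is the orthogonal sum of the spaces $U_i=V_1(e)\cap V_1(c_i)$, and $U_i\subset V_0(c_j)$ for $j\ne i$. The subtriple $\C c_i\oplus U_i=V_0(e-c_i)$ has rank one. Hence every unit vector $u\in U_i$ is a minimal tripotent, with $c_i\in V_1(u)$ and $c_j\in V_0(u)$ for $j\neq i$.
\item The operators $R_yu=\{y,e,u\}$, $y\in V_2(e)$, form a unital representation of the Jordan algebra $V_2(e)$ on $V_1(e)$, and $R_{c_i}$ is the projection onto $U_i$. If $i\ne j$, there is $y\in V_1(c_i)\cap V_1(c_j)$ with Jordan square $c_i+c_j$. The operator $R_y$ then interchanges $U_i$ and $U_j$, and $R_y^2$ is the identity on $U_i\oplus U_j$.
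\item If $V_1(e)=0$, then $\Omega$ is of {\it tube type}. In this case $V$ is the complexification of a simple Euclidean Jordan algebra, and $S=\{z:\bar z=z^{-1}\}$. The determinant $\det z$ is an irreducible polynomial, and $(\det z)z^{-1}$ is a polynomial map.
\item If $V_1(e)\ne0$, then the orbit of $e$ under the complexification $K^\C$ is the set of elements of rank $r$. Its complement is an algebraic set of codimension $1+\dim U_1\geq2$.
\end{enumerate}

\subsection{The Kobayashi and Carath\'eodory metrics}
Let $\Delta$ be the unit disc and let $\T=\partial\Delta$. Integrals over $\T$ are taken with respect to normalized arc length unless another measure is indicated. For $v\in T_xM$,
\begin{align*}
k_M(x;v)&=\inf\{t>0:\exists\,\varphi\in\Hol(\Delta,M),\ \varphi(0)=x,\ t\varphi'(0)=v\},\\
\gamma_M(x;v)&=\sup\{|dF_x(v)|:F\in\Hol(M,\Delta),\ F(x)=0\}.
\end{align*}
We write $d^K_M$ and $d^C_M$ for the Kobayashi and Carath\'eodory pseudodistances. The function $\gamma_M$ is locally Lipschitz by the Cauchy estimates. The differentials $dF_x$ in its definition form a compact, convex and balanced set. Hence every functional $\ell$ with $|\ell|\leq\gamma_M(x;\cdot)$ is the differential at $x$ of a function
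\begin{equation}\label{Fl}
F_\ell\in\Hol(M,\Delta),\qquad F_\ell(x)=0.
\end{equation}

The manifold $M$ is {\it taut} if $\Hol(\Delta,M)$ is a normal family. In that case the discs with centers in a given compact set form a compact family, and the infimum defining $k_M$ is attained for $v\neq0$.

A hyperbolic convex domain is taut, and its Kobayashi distance from a fixed point tends to infinity at the boundary. Lempert's theorem says that $k=\gamma$ on every convex domain, and that any two points of a hyperbolic convex domain lie on a complex geodesic, that is, on a holomorphic isometrically embedded disc. See \cite{L81, JP13}.

We will also use the cross theorem for mappings. For a subset $X$ of a bounded domain $G$, let $\omega(\cdot,X,G)$ be the upper semicontinuous regularization of the supremum of all plurisubharmonic $u\leq1$ on $G$ with $u\leq0$ on $X$. This function is plurisubharmonic, and it vanishes on $X$ if $X$ is locally pluriregular.

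\begin{theorem}[\cite{AZ01}, {\cite[Theorem A]{N05}}]\label{cross}
Let $X_1\subset G_1$ and $X_2\subset G_2$ be nonempty locally pluriregular subsets of bounded pseudoconvex domains, and let $M$ be a taut manifold. Let
$$
f\colon (X_1\times G_2)\cup(G_1\times X_2)\to M
$$
be a map such that $f(x_1,\cdot)$ and $f(\cdot,x_2)$ are holomorphic for all $x_j\in X_j$. Then $f$ extends to a holomorphic map into $M$ on
$$
\{(z_1,z_2):\omega(z_1,X_1,G_1)+\omega(z_2,X_2,G_2)<1\}.
$$
\end{theorem}

The cited papers prove this for all targets with the Hartogs extension property, which taut manifolds have (see \cite{F72}). The Shilov boundary $S$ is locally pluriregular. Indeed, by \eqref{tangent} it contains, through each of its points, a real analytic totally real submanifold of dimension $\dim_\C V$, and such a submanifold is locally biholomorphic to an open part of $\mathbb R^{\dim V}$.

\section{Complex geodesics and the Shilov boundary}

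\begin{lemma}\label{extreme}
Let $v$ be an extreme point of the closed unit ball of a complex normed space, and let $C>0$. If $|\ell(w)|\leq C(1-|\ell(v)|)$ for every functional $\ell$ of norm one, then $w=0$.
\end{lemma}

\begin{proof}
The hypothesis gives $\|v\pm w/C\|\leq1$.
\end{proof}

\begin{definition}
Let $m\geq0$. A continuous map $a\colon S\to V$ is {\it admissible of degree $m$} if $a(\lambda e)=\lambda^ma(e)$ for $\lambda\in\T$, and if there is $C>0$ with the following property. For every $\ell\in V^*$ of norm one there is a homogeneous holomorphic polynomial $P_\ell$ of degree $m$ such that
\begin{equation}\label{adm}
|\ell(a(e))-P_\ell(e)|\leq C\,(1-|\ell(e)|)\quad\text{for all } e\in S.
\end{equation}
\end{definition}

No relation between the polynomials $P_\ell$ is required.

In the next lemma $\Omega$ is an arbitrary bounded symmetric domain and $M$ is taut. We identify a neighborhood of $o\in M$ with a neighborhood of $0\in V$ by a holomorphic chart, and we assume that
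$$
k_M(o;\cdot)=\gamma_M(o;\cdot)=\|\cdot\|.
$$
Put
$$
\mathcal G=\{\varphi\in\Hol(\Delta,M):\varphi(0)=o,\ \varphi'(0)\in S\}.
$$
By tautness $\mathcal G$ is compact, and $\varphi\mapsto\varphi'(0)$ maps $\mathcal G$ onto $S$.

\begin{lemma}\label{coefficient}
Let $m\geq2$. Suppose that there is a polynomial map $Q\colon V\to V$ of degree less than $m$, with $Q(0)=0$ and $dQ_0=\mathrm{id}$, such that
$$
\varphi(\zeta)=Q(\zeta\varphi'(0))+O(\zeta^m)\quad\text{for all }\varphi\in\mathcal G.
$$
Then the $m$-th Taylor coefficient of $\varphi\in\mathcal G$ equals $a(\varphi'(0))$, where $a$ is admissible of degree $m$. In \eqref{adm} one may take $C=2$, and take $-P_\ell$ to be the homogeneous part of degree $m$ of $F_\ell\circ Q$.
\end{lemma}

\begin{proof}
Let $\varphi\in\mathcal G$, put $e=\varphi'(0)$, and let $a_\varphi$ be the $m$-th Taylor coefficient of $\varphi$. With $F_\ell$ as in \eqref{Fl},
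$$
F_\ell(\varphi(\zeta))=F_\ell(Q(\zeta e))+\zeta^m\ell(a_\varphi)+O(\zeta^{m+1}).
$$
The function $F_\ell(\varphi(\zeta))/\zeta$ is bounded by one on $\Delta$. Its constant term is $\ell(e)$, and its coefficient of $\zeta^{m-1}$ is $\ell(a_\varphi)-P_\ell(e)$. By Wiener's inequality, the coefficients of a function $\sum\alpha_j\zeta^j$ bounded by one on $\Delta$ satisfy $|\alpha_j|\leq1-|\alpha_0|^2$ for $j\geq1$. Therefore
$$
|\ell(a_\varphi)-P_\ell(e)|\leq 2(1-|\ell(e)|).
$$
If $\psi\in\mathcal G$ and $\psi'(0)=e$, then Lemma \ref{extreme} applied to $a_\varphi-a_\psi$ gives $a_\varphi=a_\psi$. Hence $a(e)=a_\varphi$ is well defined. It is continuous because $\mathcal G$ is compact. Replacing $\varphi(\zeta)$ by $\varphi(\lambda\zeta)$ shows that $a(\lambda e)=\lambda^ma(e)$.
\end{proof}

The next lemma is a property of the Levi form of $S$ which fails for the ball.

\begin{lemma}\label{levi}
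Let $\Omega$ be irreducible of rank at least two and let $e\in S$. If an antilinear map $\mu\colon V_1(e)\to V_1(e)$ satisfies
\begin{equation}\label{symmetric}
\{\mu u,w,e\}=\{\mu w,u,e\}\quad\text{for all } u,w\in V_1(e),
\end{equation}
then $\mu=0$.
\end{lemma}

\begin{proof}
Choose a frame $c_1,\dots,c_r$ with sum $e$. For $x,w\in V_1(e)$ and $y\in V_2(e)$ we have
\begin{equation}\label{pairing}
\ip{\{x,w,e\}}{y}=\ip{L(e,w)x}{y}=\ip{x}{R_yw}.
\end{equation}
Thus \eqref{symmetric} gives $\ip{\mu u}{R_yw}=\ip{\mu w}{R_yu}$. Taking $y=c_j$, $u\in U_i$ and $w\in U_j$ with $j\neq i$, we see that $\mu$ preserves each $U_i$. Taking $y=e$, we see that $\mu$ is self-adjoint for the real inner product $\re\ip{\cdot}{\cdot}$. So if $\mu\neq0$, there are an index $i$, a unit vector $u\in U_i$ and a real number $t\ne0$ with $\mu u=tu$.

Fix $j\neq i$ and let $w\in U_j$. We use the Peirce decomposition of the minimal tripotent $u$, together with (J1) and \eqref{peirce}. Since $w\perp u$, we can write $w=w_1+w_0$ with $w_l\in V_l(u)$. Then
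\begin{align*}
\{u,w,e\}&=\{u,w,c_j\}=\{u,w_1,c_j\}\in V_1(u),\\
\{w,u,e\}&=\{w,u,c_i\}=\{w_1,u,c_i\}\in V_0(u).
\end{align*}
The second line also applies to $\mu w\in U_j$. By \eqref{symmetric},
$$
t\{u,w,e\}=\{\mu w,u,e\}\in V_1(u)\cap V_0(u)=0
$$
for every $w\in U_j$. But if $y$ is chosen as in (J2) and $w=R_yu$, then \eqref{pairing} gives $\ip{\{u,w,e\}}{y}=\ip{u}{R_y^2u}=1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{polynomial}
Suppose that $\Omega$ has no factor $\B^n$ with $n\geq2$. Then every admissible map of degree $m\geq0$ is the restriction to $S$ of a homogeneous holomorphic polynomial map $V\to V$ of degree $m$.
\end{proposition}

\begin{proof}
It is enough to find an entire extension. By \eqref{maxprinciple} such an extension inherits the homogeneity of $a$. For $\Omega=\Delta$ the assertion is obvious. In Steps 1--3 we assume that $\Omega$ is irreducible of rank $r\geq2$.

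\medskip
{\bf Step 1: Reduction to $K$-finite maps.}
Fix $C$ and $m$. The maps which are admissible with constant $C$ form a convex set, invariant under $a\mapsto g^{-1}\circ a\circ g$ for $g\in K$. This set is closed under uniform limits, because for fixed $\ell$ the polynomials in \eqref{adm} stay bounded in a finite dimensional space. Hence, if $a$ is admissible, so is
$$
e\longmapsto\int_K\chi(g)\,g^{-1}a(ge)\,dg
$$
for every nonnegative $K$-finite function $\chi$ of integral one. These maps are $K$-finite, and they approximate $a$ uniformly by the Peter--Weyl theorem. The homogeneous polynomial maps of degree $m$ form a finite dimensional space, so we may assume that $a$ is $K$-finite. In particular $a$ is the restriction to $S$ of a polynomial map in $z$ and $\bar z$.

\medskip
{\bf Step 2: Tube type.}
By (J3) we can write $a=N/\det^q$ on $S$, where $N\colon V\to V$ is a holomorphic polynomial map. Choose $q\geq0$ minimal, and suppose that $q\geq1$.

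Let $c_1,\dots,c_r$ be any frame and put $\ell=\ell_{c_i}$. On the torus of this frame we have $|\ell|=1$, so \eqref{adm} gives
$$
\ip{N(z)}{c_i}=(\det z)^qP_\ell(z).
$$
Both sides are holomorphic, so this holds on the whole span of the frame. Every $z\in V$ lies in the span of a frame. It follows that
$$
\ip{N(z)}{z}=0\quad\text{on } X=\{\det=0\}.
$$
Polarizing in a holomorphic chart of the regular part of $X$, we get $\ip{N(z)}{w}=0$ for all $z,w$ in that chart. Since $X$ is irreducible, this holds for all $z,w\in X$. As $r\geq2$, the set $X$ contains all minimal tripotents and so spans $V$. Thus $N$ vanishes on $X$ and is divisible by $\det$, contrary to the choice of $q$. Hence $q=0$.

\medskip
{\bf Step 3: Non-tube type.}
We first show that $a$ is a CR map. For a smooth local section $u$ of the bundle $e\mapsto V_1(e)$ over $S$, put $\overline Z_u=\sum\bar u_\alpha\,\partial/\partial\bar z_\alpha$. By \eqref{tangent} these are exactly the $(0,1)$ vector fields tangent to $S$. The value $(\overline Z_ua)(e)$ depends antilinearly on $u(e)$, and we denote it by $\mu_e(u(e))$.

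Let $c$ belong to a frame with sum $e$, and put $\ell=\ell_c$. The function $1-|\ell|$ on $S$ is nonnegative, is smooth near $e$ and vanishes at $e$. So it vanishes there to second order, and by \eqref{adm} the same is true of $\ell\circ a-P_\ell$. Since $P_\ell$ is holomorphic, we get $\ell\circ\mu_e=0$. Such elements $c$ span $V_2(e)$, and therefore
\begin{equation}\label{horizontal}
\mu_e(V_1(e))\subset V_1(e)\quad\text{for every } e\in S.
\end{equation}

Let $\Pi_e=L(e,e)-\mathrm{id}$, which is the orthogonal projection onto $V_2(e)$. A smooth section $x$ of $e\mapsto V_1(e)$ satisfies $\{e,e,x\}=x$. Applying $\overline Z_u$ to this identity gives
$$
\Pi_e\overline Z_ux=-\{x,u,e\}.
$$
By \eqref{horizontal} we may take $x=\overline Z_wa$. The commutator $[\overline Z_u,\overline Z_w]$ is again a tangential $(0,1)$ field, so \eqref{horizontal} yields
$$
0=\Pi_e[\overline Z_u,\overline Z_w]a=\{\mu_eu,w,e\}-\{\mu_ew,u,e\}.
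$$
By Lemma \ref{levi} we have $\mu_e=0$. Thus $a$ is CR.

The extension of CR functions from such Shilov boundaries is classical (cf.\ \cite{RV76}), and we give the short argument in the $K$-finite case. Let $W$ be the finite dimensional space spanned by the $K$-translates of the components of $a$. The evaluation map $\epsilon\colon S\to W^*$ is CR and $K$-equivariant, and $K^\C$ acts holomorphically on $W^*$. Fix $e\in S$. Suppose that $Y=Y_1+iY_2$, with $Y_1,Y_2$ in the Lie algebra of $K$, satisfies $Ye=0$. Then $Y_2e=iY_1e$, so both vectors lie in $V_1(e)$. The CR equation gives $Y_2\epsilon(e)=iY_1\epsilon(e)$, that is, $Y\epsilon(e)=0$.

By (J4) the orbit $K^\C e$ is simply connected, so the stabilizer of $e$ in $K^\C$ is connected. It therefore fixes $\epsilon(e)$, and $ge\mapsto g\epsilon(e)$ is a holomorphic extension of $\epsilon$ to $K^\C e$. The complement of this orbit has codimension at least two. Hence $\epsilon$, and with it $a$, extends to an entire map.

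\medskip
{\bf Step 4: Products.}
Write $V=V'\times V''$ and $S=S'\times S''$, where $V'$ is one of the irreducible factors. It suffices to show that the $V'$-component $a'$ of $a$ is a polynomial map. Let $\mathcal P$ be the space of holomorphic polynomials of degree at most $m$ on $V''$, regarded as functions on $S''$. If $\nu$ is a finitely supported complex measure on $S''$ and $\ell\in(V')^*$ has norm one, then \eqref{adm} gives
\begin{equation}\label{product}
\Big|\ell\Big(\int a'(e',\cdot)\,d\nu\Big)-\int P_\ell(e',\cdot)\,d\nu\Big|\leq C\|\nu\|(1-|\ell(e')|).
\end{equation}
If $\nu$ annihilates $\mathcal P$, then $\int a'(e',\cdot)\,d\nu=0$ by Lemma \ref{extreme}. Hence the components of $a'(e',\cdot)$ belong to $\mathcal P$, and
$$
a'(e',e'')=\sum_{|\alpha|\leq m}a_\alpha(e')\,(e'')^\alpha.
$$
Now choose $\nu$ so that it extracts the coefficient of $(e'')^\alpha$ from the elements of $\mathcal P$. Then \eqref{product} and the homogeneity of $a$ show that $a_\alpha$ is admissible of degree $m-|\alpha|$ on $S'$. By the irreducible case, $a_\alpha$ is a polynomial map.
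\end{proof}

\begin{proposition}\label{extension}
Let $\Omega\subset V$ be any bounded symmetric domain and let $M$ be taut. Let $\Phi\colon(V,0)\to(M,o)$ be a germ of a biholomorphism such that $\gamma_M(o;d\Phi_0v)=\|v\|$ for all $v$. Suppose that for every $e\in S$ the germ $\zeta\mapsto\Phi(\zeta e)$ extends to a map $\varphi_e\in\Hol(\Delta,M)$. Then $\Phi$ extends to a biholomorphism from $\Omega$ onto $M$.
\end{proposition}

\begin{proof}
Choose $0<\delta<1$ such that $\Phi$ is defined on $2\delta\Omega$. Put
$$
f(v,\zeta)=\varphi_v(\zeta)\ \text{ on } S\times\Delta,\qquad f(v,\zeta)=\Phi(\zeta v)\ \text{ on } 2\Omega\times\delta\Delta.
$$
By \eqref{maxprinciple} the function $\omega(\cdot,S,2\Omega)$ vanishes on $\Omega$, and $\omega(\cdot,\delta\Delta,\Delta)<1$ on $\Delta$. Theorem \ref{cross} therefore gives a holomorphic map $\hat f\colon\Omega\times\Delta\to M$ with $\hat f(v,\zeta)=\Phi(\zeta v)$ for $|\zeta|<\delta$. By the identity theorem, $\hat f(sv,\zeta)=\hat f(v,s\zeta)$ for $0<s<1$. Hence $\hat f(z/t,t)$ does not depend on $t\in(\|z\|,1)$, and it defines a holomorphic extension $\Phi\colon\Omega\to M$.

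Let $\|v\|=1$, and choose $F\in\Hol(M,\Delta)$ with $F(o)=0$ and $dF_o(d\Phi_0v)=1$. By the Schwarz lemma $F(\Phi(\zeta v))=\zeta$. Thus
$$
d^C_M(o,\Phi(z))\geq\tanh^{-1}\|z\|\quad\text{for all } z\in\Omega.
$$
It follows that $\Phi$ is proper and that $\Phi^{-1}(o)=\{0\}$. So $\Phi$ is a finite branched covering of $M$. Its degree is one because $d\Phi_0$ is invertible.
\end{proof}

For Theorem \ref{split} we need the dual description of the Kobayashi metric of a convex domain. It goes back to Lempert \cite{L81} and Royden--Wong (see \cite{JP13}). We include a proof which covers unbounded domains.

\begin{lemma}\label{dual}
Let $D\subset\C^n$ be a hyperbolic convex domain containing $0$, and put $\sigma(\eta)=\sup_{z\in D}\re(\eta\cdot z)$ for $\eta\in(\C^n)^*$. If $p\in(\C^n)^*$ has norm one with respect to $k_D(0;\cdot)$, then there is a map $h\colon\Delta\to(\C^n)^*$ of Hardy class $H^1$ such that
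\begin{equation}\label{dualmap}
h(0)=p,\qquad\int_\T\sigma(\bar\xi h(\xi))\leq1.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in C(\T,\C^n)$ put $q(f)=\inf\{s>0:f(\T)\subset sD\}$. This is a continuous sublinear functional. Let $\mathcal A$ be the subspace of maps which extend holomorphically to $\Delta$ and vanish at $0$. If $f\in\mathcal A$ and $f(\T)\subset sD$, then $f(\Delta)\subset sD$ by convexity. Therefore $\re(p\cdot f'(0))\leq q(f)$ on $\mathcal A$.

By the Hahn--Banach theorem there is a $(\C^n)^*$-valued measure $\nu$ on $\T$ such that $\re\int f\cdot d\nu\leq q(f)$ for all $f$, and $\int f\cdot d\nu=p\cdot f'(0)$ for $f\in\mathcal A$. By the theorem of F.~and M.~Riesz, $\nu$ has a density $\bar\xi h(\xi)$ with $h\in H^1$ and $h(0)=p$. Hence
$$
\int_\T\re(\bar\xi h(\xi)\cdot f(\xi))\leq1
$$
for every continuous $f\colon\T\to D$. By convexity and approximation, this also holds for measurable $f$ with finitely many values in $D$. Letting these values run through a dense sequence in $D$ which starts with $0$, we obtain \eqref{dualmap} by monotone convergence.
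\end{proof}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a chart centered at $o$, with values in $V$, in which $A$ is the identity. Starting from $Q=\mathrm{id}$, we apply Lemma \ref{coefficient} and Proposition \ref{polynomial} alternately. This gives homogeneous holomorphic polynomial maps $a_m$ of degree $m\geq2$ such that every $\varphi\in\mathcal G$ has the Taylor series
$$
\varphi(\zeta)=\zeta e+\sum_{m\geq2}\zeta^ma_m(e),\qquad e=\varphi'(0).
$$
Since $\mathcal G$ is compact, there is $\rho>0$ such that all $\varphi\in\mathcal G$ map $\rho\Delta$ into a fixed bounded part of the chart. By the Cauchy estimates, $\|a_m\|\leq C\rho^{-m}$ on $S$, and hence on $\Omega$ by \eqref{maxprinciple}. So $\Phi(z)=z+\sum a_m(z)$ converges on $\rho\Omega$. This germ satisfies the hypotheses of Proposition \ref{extension}, which completes the proof.
\end{proof}

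\begin{proof}[Proof of Theorem \ref{split}]
We may assume that $o=0$. Give $\C^n$ the norm $k_D(0;\cdot)$, and let $\pi_j$ be the projection onto $E_j$. By hypothesis $\pi_1$ is an $M$-projection of the underlying real normed space, that is, $\|v\|=\max(\|\pi_1v\|,\|v-\pi_1v\|)$. So is $e^{it}\pi_1e^{-it}$ for every real $t$. Any two $M$-projections commute \cite[Theorem I.1.10]{HWW93}, and distinct commuting projections are at distance at least one. By continuity $e^{it}\pi_1e^{-it}=\pi_1$. Hence $E_1$ and $E_2$ are complex subspaces.

We consider two kinds of data. The first is a functional $p$ of norm one which vanishes on $E_2$, together with a map
$$
h(\zeta)=\sum_{j\geq0}h_j\zeta^j,\qquad h_0=p,
$$
as in Lemma \ref{dual}. The second is an extreme point $v$ of $\overline{I_1}$ and a vector $u\in\overline{I_2}$, together with discs $\varphi_\pm\in\Hol(\Delta,D)$ such that $\varphi_\pm(0)=0$ and $\varphi_\pm'(0)=v\pm u$. These discs exist because $k_D(0;v\pm u)=1$. Put
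$$
\varphi=\frac{\varphi_++\varphi_-}{2},\qquad b(\zeta)=\frac{\varphi_+(\zeta)-\varphi_-(\zeta)}{2}=\sum_{j\geq1}b_j\zeta^j,\qquad b_1=u.
$$

Let $0<s<1$ and $t\in\mathbb R$. Since $\varphi\pm b$ take values in $D$, for almost every $\xi\in\T$ we have
$$
\big|\re\big(\bar\xi h(\xi)\cdot b(se^{it}\xi)\big)\big|\leq\sigma(\bar\xi h(\xi))-\re\big(\bar\xi h(\xi)\cdot\varphi(se^{it}\xi)\big).
$$
By \eqref{dualmap}, the integral of the right side is at most $1-s\re(e^{it}p\cdot v)$. The function $\bar\xi h(\xi)\cdot b(se^{it}\xi)$ belongs to $H^1$, so for $m\geq1$ its $m$-th Fourier coefficient is twice that of its real part. Letting $s\to1$, we obtain
\begin{equation}\label{fourier}
\Big|\sum_{j=1}^{m+1}e^{ijt}\,h_{m+1-j}\cdot b_j\Big|\leq2\big(1-\re(e^{it}p\cdot v)\big),\qquad m\geq1.
\end{equation}

We claim that, for all data of both kinds and all $m\geq0$,
\begin{equation}\label{claim}
h_m|_{E_2}=0\quad\text{and}\quad b_{m+1}\in E_2.
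\end{equation}
This is true for $m=0$. Let $m\geq1$, and assume it for all smaller indices. Then the terms with $2\leq j\leq m$ in \eqref{fourier} vanish, and
\begin{equation}\label{twoterms}
|h_m\cdot u+e^{imt}p\cdot b_{m+1}|\leq2\big(1-\re(e^{it}p\cdot v)\big).
\end{equation}
Given $p$, $h$ and $u$, choose the extreme point $v$ so that $p\cdot v=1$. The right side of \eqref{twoterms} is then $O(t^2)$. Thus $h_m\cdot u+e^{imt}p\cdot b_{m+1}$ and its derivative both vanish at $t=0$, which forces $h_m\cdot u=0$. Since $u\in\overline{I_2}$ is arbitrary, $h_m|_{E_2}=0$.

Now let $v$, $u$ and $\varphi_\pm$ be arbitrary. With a suitable choice of $t$, \eqref{twoterms} becomes
$$
|p\cdot b_{m+1}|\leq2(1-|p\cdot v|)
$$
for every $p\in E_1^*$ of norm one. Lemma \ref{extreme} gives $\pi_1b_{m+1}=0$. This proves \eqref{claim}.

Put $\widetilde D=\pi_1(D)\times\pi_2(D)\supset D$, and let $\psi\in\Hol(\Delta,\widetilde D)$ with $\psi(0)=0$. By \eqref{claim} the functionals $h(\xi)$ vanish on $E_2$. Hence
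$$
\re\big(\bar\xi h(\xi)\cdot\psi(s\xi)\big)\leq\sigma(\bar\xi h(\xi)).
$$
Integrating and letting $s\to1$, we get $\re(p\cdot\psi'(0))\leq1$ for every $p\in E_1^*$ of norm one. So $\pi_1\psi'(0)\in\overline{I_1}$, and in the same way $\pi_2\psi'(0)\in\overline{I_2}$. Together with Lempert's theorem, this shows that
$$
\gamma_{\widetilde D}(0;\cdot)=k_{\widetilde D}(0;\cdot)=k_D(0;\cdot).
$$

Let $z\in D$, and let $\phi$ be a complex geodesic of $D$ through $z$ with $\phi(0)=0$. Then $\gamma_{\widetilde D}(0;\phi'(0))=1$, so there is $F\in\Hol(\widetilde D,\Delta)$ with $F\circ\phi=\mathrm{id}$. Therefore $d^K_D(0,z)\leq d^C_{\widetilde D}(0,z)$. The left side tends to infinity at $\partial D$, while the right side is locally bounded on $\widetilde D$. Hence $\widetilde D$ does not meet $\partial D$, and $D=\widetilde D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
The indicatrix of a product is the product of the indicatrices. Repeated use of Theorem \ref{split} gives $D=D_1\times\cdots\times D_s$ in suitable affine coordinates, with $I_{D_j}(0)=\Omega_j$. Theorem \ref{main} applies to every $D_j$ for which $\Omega_j$ is not a ball of dimension at least two. By \cite{MT92}, a bounded convex domain biholomorphic to an irreducible bounded symmetric domain of rank at least two is an affine image of its Harish-Chandra realization. This gives the last assertion.
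\end{proof}

For Theorem \ref{open} we need a version of Stanton's theorem \cite{S83} which is local and assumes no smoothness.

\begin{proposition}\label{hermitian}
Let $M$ be a taut manifold of dimension $n$. Suppose that at each point $x$ of a nonempty open set $U$ there is a Hermitian inner product $g_x$ such that
$$
k_M(x;v)^2=\gamma_M(x;v)^2=g_x(v,v)\quad\text{for all } v\in T_xM.
$$
Then $M$ is biholomorphic to $\B^n$.
\end{proposition}

\begin{proof}
We may assume that $U$ is a coordinate ball. The coefficients of $g$ are locally Lipschitz, because $\gamma_M$ is. Given $x\in U$ and a $g_x$-unit vector $v$, choose $\varphi\in\Hol(\Delta,M)$ and $F\in\Hol(M,\Delta)$ with
$$
\varphi(0)=x,\quad\varphi'(0)=v,\quad F(x)=0,\quad dF_x=g_x(\cdot,v).
$$
Then $F\circ\varphi=\mathrm{id}$. If $g_\Delta=|d\zeta|^2/(1-|\zeta|^2)^2$, it follows that
\begin{equation}\label{support}
g\geq F^*g_\Delta\ \text{ on } U,\qquad\varphi^*g=g_\Delta\ \text{ on }\varphi^{-1}(U).
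\end{equation}

We first show that $g$ is K\"ahler. Let $g$ be differentiable at $x$, and write $\ip{\cdot}{\cdot}=g_x$. Define a bilinear map $\Gamma$ by $\ip{\Gamma(u,v)}{w}=\partial_u g(v,w)$ at $x$, where $\partial_u$ is the holomorphic derivative. The nonnegative function $y\mapsto g_y(v,v)-|dF_y(v)|^2$ vanishes at $x$. Hence the second derivative $F''$ of $F$ at $x$ satisfies
\begin{equation}\label{hessian}
F''(u,v)=\ip{\Gamma(u,v)}{v}\quad\text{for all } u.
\end{equation}
Apply Lemma \ref{coefficient} at $x$ with $\Omega=\B^n$ and $m=2$, and put $\beta(e)=2a(e)+\Gamma(e,e)$. Then $\beta$ is continuous on the unit sphere, and
$$
\ip{\beta(e)}{v}=\ip{\Gamma(e,e)}{v}-F''(e,e)+O(1-|\ip{e}{v}|).
$$
Taking $e=v$ and using \eqref{hessian}, we get $\ip{\beta(v)}{v}=0$ for every unit vector $v$. Next take $e=(v+tu)/|v+tu|$, where $u\perp v$ and $t$ is real. The left side equals $\ip{\beta(e)}{v-e}=-t\ip{\beta(v)}{u}+o(t)$. Comparing the terms of first order and using \eqref{hessian}, we find
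$$
\ip{\beta(v)}{u}=\ip{\Gamma(u,v)-\Gamma(v,u)}{v}.
$$
One side is antilinear in $u$ and the other is linear, so both vanish. The right side also vanishes for $u\in\C v$, and hence for all $u$ and $v$. Polarization in $v$ shows that $\Gamma$ is symmetric. Thus the K\"ahler condition holds almost everywhere. Since $g$ is Lipschitz, it holds in the sense of distributions.

Next we improve the regularity of $g$. By tautness, the expansions
$$
\varphi(\zeta)=x+\zeta v+O(\zeta^2),\qquad\varphi'(\zeta)=v+\zeta\varphi''(0)+O(\zeta^2)
$$
are uniform in $v$ and locally uniform in $x$, with $\varphi''(0)$ bounded. The Lipschitz property and \eqref{support} give
$$
g_{x+\zeta v}(v,v)=g_x(v,v)-2\re\big(\zeta g_x(\varphi''(0),v)\big)+O(|\zeta|^2).
$$
Adding the same formula for $-\zeta$, we see that the second difference quotients of $g(v,v)$ in the directions $v$ and $iv$ are locally bounded. So $\partial_v\bar\partial_v\,g(v,v)\in L^\infty_{\rm loc}$ for every constant vector $v$. By the K\"ahler symmetries and polarization, all the derivatives $\partial_k\bar\partial_l\,g_{i\bar j}$ lie in $L^\infty_{\rm loc}$. Hence $g\in W^{2,q}_{\rm loc}$ for every finite $q$. In particular, at almost every point $g$ has a second order Taylor expansion whose coefficients are its weak derivatives.

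At such a point, the holomorphic sectional curvature in the direction $v$ is the largest Gaussian curvature of a holomorphic curve tangent to $v$. It is at most $-4$ by the inequality in \eqref{support}, and at least $-4$ by the equality. Thus $g$ has constant holomorphic sectional curvature almost everywhere. Consequently $\chi=(n+1)^{-1}\log\det(g_{i\bar j})$ satisfies
$$
\chi_{i\bar j}=g_{i\bar j},\qquad\det(\chi_{i\bar j})=e^{(n+1)\chi}.
$$
Since $g\in C^{1,\alpha}$, the first equation gives $\chi\in C^{3,\alpha}$. Schauder theory applied to the second shows that $\chi$ is smooth.

So $g$ is a smooth K\"ahler metric of constant holomorphic sectional curvature $-4$. For $x\in U$ there is therefore a germ of a holomorphic isometry $\Phi\colon(\B^n,0)\to(U,x)$. If $\varphi$ is as above, then $\Phi^{-1}\circ\varphi$ is a germ of a holomorphic isometric immersion of $\Delta$ into $\B^n$, by \eqref{support}. By the Gauss equation it is totally geodesic, and hence it has the form $\zeta\mapsto\zeta e$. Every unit vector $e$ occurs in this way, and Proposition \ref{extension} applies.
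\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
The condition is clearly necessary. Conversely, suppose that it holds near $o$. A balanced bounded symmetric domain is linearly equivalent to its Harish-Chandra realization, so Corollary \ref{affine} gives $D=D_1\times\cdots\times D_s$. It remains to treat a factor $D_j$ whose indicatrix at $o_j$ is a ball.

For $x$ near $o$, the domain $I_{D_j}(x_j)$ is the fixed point set of a linear involution of $I_D(x)$, so it is symmetric. It depends continuously on $x_j$, and up to linear equivalence there are only finitely many balanced bounded symmetric domains of a given dimension. Hence $I_{D_j}(x_j)$ is linearly equivalent to a ball for all $x_j$ near $o_j$. By Proposition \ref{hermitian}, $D_j$ is biholomorphic to a ball.
\end{proof}

The phenomenon behind Theorem \ref{sharp} is known from \cite{L88, BD91}. We give a direct construction.

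\begin{proof}[Proof of Theorem \ref{sharp}]
Write $\Omega=\B^n\times\Omega'$ with $n\geq2$, where $\Omega'$ may be a point. On the subset $\{z\cdot p\neq0\}$ of $\C^n\times(\C^n)^*$ consider the holomorphic function
$$
H(z,p)=\frac{z_1^3\,p_2^2}{z\cdot p}.
$$
Let $(Z,P)(\tau;z,p)$ be the flow of $\dot z=\partial H/\partial p$, $\dot p=-\partial H/\partial z$ in complex time $\tau$. Since $H$ is homogeneous of degree one in $p$, the flow preserves the form $p\cdot dz$. Since $H$ is also homogeneous of degree two in $z$,
\begin{equation}\label{scaling}
Z(\tau;\lambda z,\lambda'p)=\lambda Z(\lambda\tau;z,p),\qquad P(\tau;\lambda z,\lambda'p)=\lambda'P(\lambda\tau;z,p).
\end{equation}

For small $\varepsilon>0$ and $x\in\partial\B^n$, put $G(x)=Z(\varepsilon;x,\bar x)$ and $\eta(x)=P(\varepsilon;x,\bar x)$. The map $G$ is $C^2$-close to the inclusion, so $G(\partial\B^n)$ bounds a strongly convex domain $D$ containing $0$. Along the sphere we have $\re(\eta\cdot dG)=\re(\bar x\cdot dx)=0$. Thus $\eta(x)$ is an outward conormal, and
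\begin{equation}\label{strict}
\re\big(\eta(x)\cdot(z-G(x))\big)<0\quad\text{for all } z\in\overline D\setminus\{G(x)\}.
\end{equation}

For $|\zeta|\leq1$ put
$$
\varphi_x(\zeta)=\zeta Z(\varepsilon\zeta;x,\bar x),\qquad h_x(\zeta)=P(\varepsilon\zeta;x,\bar x).
$$
By \eqref{scaling}, $\varphi_x(\xi)=G(\xi x)$ and $\bar\xi h_x(\xi)=\eta(\xi x)$ for $\xi\in\T$. So $\varphi_x$ maps $\Delta$ into $D$, and $\varphi_x'(0)=x$. If $\psi\in\Hol(\Delta,D)$ and $\psi(0)=0$, then \eqref{strict} gives
$$
\re\big(\bar x\cdot\psi'(0)\big)-1=\int_\T\re\big(\bar\xi h_x(\xi)\cdot(\psi(\xi)-\varphi_x(\xi))\big)\leq0,
$$
with equality only if $\psi=\varphi_x$. Hence $I_D(0)=\B^n$, and $\varphi_x$ is the only disc in $D$ centered at $0$ with derivative $x$. In particular, the bounded convex domain $D\times\Omega'$ has indicatrix $\Omega$ at $0$.

Suppose that there is a biholomorphism $\Phi\colon\Omega\to D\times\Omega'$. Since $\Omega$ is homogeneous, we may assume that $\Phi(0)=0$. Then $d\Phi_0$ is a linear automorphism of $\Omega$, so we may also assume that $d\Phi_0=\mathrm{id}$. By uniqueness, the $D$-component of $\Phi(\zeta x,0)$ is $\varphi_x(\zeta)$. Therefore the second Taylor coefficient of $\varphi_x$ is a holomorphic polynomial in $x\in\partial\B^n$. But its first component is
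$$
\varepsilon\,\frac{\partial H}{\partial p_1}(x,\bar x)=-\varepsilon\,x_1^4\,\bar x_2^{\,2},
$$
which has negative degree under rotations of $x_2$. This contradiction completes the proof.
\end{proof}

\end{document}
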